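\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\deled}{\operatorname{Del}_{\epsilon,\delta}}
\newcommand{\delone}{\operatorname{Del}_{\epsilon,1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Chaotic Delone sets below the saturation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaos is known to be generic in the space of $(\epsilon,\delta)$-Delone sets when $\epsilon\geq\delta$. We prove that in the plane it is generic for all $\epsilon\geq\frac78\delta$. The main step is to complete an arbitrary patch, with no loss in either parameter, to a set that differs from a fixed lattice in finitely many points. We also exhibit an interval of ratios $\epsilon/\delta$ for which planar chaotic Delone sets exist but are not generic.
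\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the range of parameters for which a typical Delone set is chaotic. We begin with the terminology, which is that of \'Alvarez L\'opez, Barral Lij\'o, Hunton, Nozawa and Parker \cite{ABHNP}.

A set $S\subset\R^n$ is \emph{$(\epsilon,\delta)$-Delone} if the closed balls of radius $\epsilon$ centred at its points cover $\R^n$, and it is \emph{$\delta$-separated}, meaning that distinct points of $S$ are at distance at least $\delta$. With the local rubber topology, these sets form a compact metrisable space $\deled$, on which $\R^n$ acts continuously by translations. We denote the orbit of $S$ by $[S]$. The set $S$ is \emph{periodic} if its stabiliser is a lattice, and \emph{aperiodic} if its stabiliser is trivial.

\begin{definition}[\cite{ABHNP}]
A Delone set $S$ is \emph{almost chaotic} if the periodic elements of $\overline{[S]}$ are dense in $\overline{[S]}$. If it is also aperiodic, it is \emph{chaotic}.
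\end{definition}

A property is \emph{generic} if it holds on a countable intersection of dense open sets. By \cite[Theorem~1.3]{ABHNP}, being chaotic is generic in $\deled$ when $\epsilon\geq\delta$. There is an analogous theorem for coloured graphs \cite{BN}. The hyperbolic examples of \cite{ABHNP} have since been extended by Howat, Samuel and Y{\i}ltekin-Karata\c{s} \cite{HSY}, but we know of no genericity result for $\epsilon<\delta$.

The hypothesis $\epsilon\geq\delta$ allows one to build Delone sets by \emph{saturation}: a point that is not yet covered can simply be added. This is the mechanism of the extension lemmas of \cite{ABHNP}; see also the earlier extension results in \cite{LS}. It breaks down as soon as $\epsilon<\delta$, because an enclosed hole of radius between $\epsilon$ and $\delta$ is too large to be left and too small to be filled. Our first result shows that genericity persists beyond this threshold in the plane.

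\begin{theorem}\label{t.generic}
Let $n=2$ and $\epsilon\geq\frac78\delta$. Then the periodic sets are dense in $\deled$, and a generic $S\in\deled$ is chaotic and satisfies $\overline{[S]}=\deled$.

The same holds for $n=1$ when $\epsilon>\delta/2$, and for every $n$ when $\epsilon\geq\delta$.
\end{theorem}

The last two cases are easy, and are included because the same argument gives the dense orbit. The substance of the theorem is the following geometric statement.

\begin{theorem}\label{t.completion}
Let $n=2$ and $\frac78\delta\leq\epsilon<\delta$, and let $\Lambda$ be a triangular lattice of side $2\delta/\sqrt3$. For every $S\in\deled$ and $R>0$, there is some $S'\in\deled$ that coincides with $S$ in the disk of radius $R$ about the origin, and with $\Lambda$ outside a bounded set.
\end{theorem}

To prove it, we cut $S$ along a curve chosen so that the covered region has no overhangs, and we erect vertical columns of points on the cut. The columns may fail to reach some narrow pockets, and these are filled beforehand. The new point is placed away from the centre of the pocket, a device reminiscent of the off-centres used in mesh generation \cite{Ungor}. Filling a pocket can create others, but a total variation estimate shows that the process stops locally.

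On the line, Theorem~\ref{t.generic} is optimal: $\deled$ is a single periodic orbit for $\epsilon=\delta/2$, and is empty for smaller $\epsilon$. In general, the least ratio $\epsilon/\delta$ for which $\deled$ is non-empty is given by the packing-covering problem \cite{LP,Ryshkov}; in the plane it is $1/\sqrt3=0.577\ldots$. It is natural to expect that chaos is generic for every larger ratio, as it is on the line. Our second result disproves this.

\begin{theorem}\label{t.failure}
Let $n=2$ and
\[
0.6180\ldots=\frac{\sqrt5-1}{2}\leq\frac\epsilon\delta<\frac1{2\sin(2\pi/7)}=0.6395\ldots
\]
Then $\deled$ has a non-empty open subset containing no almost chaotic set. In particular, being chaotic is not generic.
\end{theorem}

So, in the plane, the hypothesis of \cite{ABHNP} can be weakened but cannot be replaced by mere non-degeneracy. We do not claim that $7/8$ is optimal. The remaining planar ratios between $1/\sqrt3$ and $7/8$, and the case $\epsilon<\delta$ for $n\geq3$, are not decided here.

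Section~\ref{s.prelim} fixes notation. In Section~\ref{s.generic} we deduce Theorem~\ref{t.generic} from Theorem~\ref{t.completion}, which is proved in Section~\ref{s.completion}. The last section contains the proof of Theorem~\ref{t.failure}.

\section{Preliminaries}\label{s.prelim}

We write $D(p,r)$ and $B(p,r)$ for closed and open balls, and we abbreviate $D(p)=D(p,\epsilon)$ and $B(p)=B(p,\epsilon)$. A neighbourhood base at $S\in\deled$ is given by the sets $N_r(S)$, $r>0$, consisting of those $S'\in\deled$ with
\[
S\cap B(0,r)\subset S'+B(0,1/r),\qquad S'\cap B(0,r)\subset S+B(0,1/r).
\]

The coordinates of $p\in\R^2$ are its \emph{abscissa} $p_x$ and its \emph{height} $p_y$. For $A\subset\R^2$, let
\[
A\up=A+\{0\}\times[0,\infty),\qquad A\dn=A-\{0\}\times[0,\infty).
\]
Note that $p\in D(q)\up$ if and only if $q\in D(p)\dn$. The next two lemmas compare disks in the plane.

\begin{lemma}\label{l.compare}
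Let $D_1=D(p,r_1)$ and $D_2=D(q,r_2)$, where $r_2\leq r_1$ and $p_x+r_1\leq q_x+r_2$. Let $b_1,b_2$ be the functions whose graphs are their lower semicircles. Then $b_1-b_2$ is non-decreasing where it is defined. In particular, if $(t,b_1(t))\in D_2\up$, then $D_1\up\cap\{x\geq t\}\subset D_2\up$.
\end{lemma}

\begin{proof}
The derivatives of $b_1$ and $b_2$ at $x$ are the values of the increasing function $s/\sqrt{1-s^2}$ at $1-(p_x+r_1-x)/r_1$ and at $1-(q_x+r_2-x)/r_2$. The first of these arguments is at least the second.
\end{proof}

\begin{lemma}\label{l.three}
Let $p_x\leq s_x\leq q_x$, and let $c\in D(p)\cap D(q)$ satisfy $|c_x-s_x|\leq\epsilon$ and $c\notin B(s)$. If $c_y\leq s_y$, then $D(s)\subset(D(p)\cup D(q))\up$. If $c_y\geq s_y$, then $D(s)\subset(D(p)\cup D(q))\dn$.
\end{lemma}

\begin{proof}
In the first case, the lowest point of $D(s)$ with abscissa $c_x$ lies in $D(p)\up\cap D(q)\up$. Apply Lemma~\ref{l.compare} to $D(s)$ and $D(q)$ on the right of $c$, and its mirror image to $D(s)$ and $D(p)$ on the left. The second case is symmetric.
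\end{proof}

\section{Genericity from gluing}\label{s.generic}

In this section we prove Theorem~\ref{t.generic}, assuming Theorem~\ref{t.completion}.

\begin{proposition}\label{p.gluing}
Let $n,\epsilon,\delta$ be as in Theorem~\ref{t.generic}. Given $S_1,S_2\in\deled$ and $R>0$, there are a periodic $T\in\deled$ and $v\in\R^n$ such that $T$ coincides with $S_1$ in $D(0,R)$, and $T-v$ coincides with $S_2$ in $D(0,R)$.
\end{proposition}

\begin{proof}
Suppose that $n=2$ and $\frac78\delta\leq\epsilon<\delta$. By Theorem~\ref{t.completion}, we may assume that $S_1$ and $S_2$ coincide with $\Lambda$ outside some disk $D(0,R')$, with $R'\geq R$. Take $v\in\Lambda$ and a sublattice $\Lambda'\subset\Lambda$ of finite index so that the disks of radius $R'+2\delta$ centred at the points of $\Lambda'$ and of $v+\Lambda'$ are pairwise disjoint. In these disks, replace $\Lambda$ by the corresponding translates of $S_1$ and $S_2$, respectively. The resulting set $T$ is periodic. In every disk of radius $\delta$ it coincides with a translate of $S_1$, $S_2$ or $\Lambda$. Since $\Lambda$ has covering radius $2\delta/3$, we get $T\in\deled$.

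If $\epsilon\geq\delta$, we saturate as in \cite{ABHNP}. Place the two sets $S_i\cap D(0,R+\epsilon)$ far apart in a large flat torus, with centres $0$ and $v$. Add points outside $D(0,R)\cup D(v,R)$ for as long as $\delta$-separation allows, and lift the result to $\R^n$. The two balls are covered by the original points, and the rest is covered by maximality.

If $n=1$, the elements of $\deled$ are the bi-infinite sequences with gaps in $[\delta,2\epsilon]$. Concatenate long enough stretches of $S_1$ and $S_2$, and repeat the result periodically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
By Proposition~\ref{p.gluing}, the periodic sets are dense, and the union of the translates of any non-empty open set is dense. Intersecting these unions over a countable base, we see that $\overline{[S]}=\deled$ for generic $S$. Such an $S$ is almost chaotic.

Its stabiliser fixes every element of $\overline{[S]}$, so it equals the group of common periods of all elements of $\deled$. This group is discrete and $O(n)$-invariant, hence trivial if $n\geq2$. If $n=1$, it is trivial because it is contained in $a\Z$ for every $a\in[\delta,2\epsilon]$. Thus $S$ is chaotic.
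\end{proof}

\section{Completion of planar patches}\label{s.completion}

We now prove Theorem~\ref{t.completion}. Throughout the section, $\delta=1$ and $\frac78\leq\epsilon<1$, and $C,C_1$ denote constants that depend only on $\epsilon$. We take $\Lambda$ to be generated by $(0,2/\sqrt3)$ and $(1,1/\sqrt3)$, so that it lies on the lines $x\in\Z$.

Put $e(\theta)=(\sin\theta,\cos\theta)$ and
\[
\beta=\arcsin\frac1{2\epsilon},\qquad \theta_0=90\dg-2\beta,\qquad h=(\epsilon,0),\qquad w_\pm=e(\pm\beta).
\]
A unit chord of a circle of radius $\epsilon$ subtends the angle $2\beta$ at the centre. We have $|w_+-h|=\epsilon$ and
\begin{equation}\label{e.constants}
30\dg<\beta<35\dg,\qquad \theta_0>20\dg,\qquad \epsilon\sin\theta_0=\epsilon-\sin\beta>0.3.
\end{equation}

The following definition expresses the absence of overhangs.

\begin{definition}
A \emph{floor} is a non-empty $1$-separated set $P\subset\R^2$ such that $V=V(P):=\bigcup_{p\in P}D(p)$ satisfies $V\dn=V\neq\R^2$.
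\end{definition}

\begin{lemma}\label{l.floor}
If $P$ is a floor, then $V-w_\pm\subset V$. Moreover, $V=\{y\leq g(x)\}$ for a locally absolutely continuous function $g$, called the \emph{profile} of $P$, and
\begin{equation}\label{e.slope}
|g(x)-g(x')|\leq|x-x'|\cot\beta+3.
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in P$. The points directly below $p+h$ belong to $V\setminus D(p)$. By local finiteness, $p+h\in D(q)$ for some $q\in P\setminus\{p\}$. Expanding $|q-p-h|\leq\epsilon$ gives
\begin{equation}\label{e.step}
q_x-p_x\geq|q-p|^2/(2\epsilon)\geq\sin\beta.
\end{equation}
The point $p+h$ lies on the upper semicircle of $D(p-w_-)$, so Lemma~\ref{l.three} yields $D(p-w_-)\subset V$. Hence $V-w_-\subset V$, and likewise $V-w_+\subset V$.

By iteration, $V$ contains the rays from $p$ in the directions $-w_\pm$, and everything below them. Since $V\neq\R^2$, the set $P$ is bounded above over every bounded interval. So $V$ is the region under the graph of a finite function $g$. If $(x,g(x))\in D(p)$, then
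\[
g(x')\geq p_y-|x'-p_x|\cot\beta\geq g(x)-\epsilon-(|x-x'|+\epsilon)\cot\beta,
\]
which gives~\eqref{e.slope}. Thus $g$ is locally the upper envelope of finitely many semicircles. It has no jumps, because each endpoint $p\pm h$ lies in another disk that extends further, by~\eqref{e.step}. So $g$ is locally absolutely continuous.
\end{proof}

Every Delone set can be cut so as to leave a floor.

\begin{lemma}\label{l.initial}
Let $S\in\delone$ and $s^0\in S$. There is a floor $P_0$ containing $s^0$, with profile $g_0$, such that
\begin{enumerate}[(i)]
\item $P_0=\{s\in S\mid D(s)\subset V(P_0)\}$,
\item $s^0$ and $S\setminus P_0$ lie in $\{y\geq g_0(x)-8\}$, and
\item $\int_j^{j+1}|g_0'|\leq12$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in S$, the points just to the right of $s+h$ are covered by disks other than $D(s)$. So $D(s+h)$ contains a point of $S\setminus\{s\}$, and the same is true of $D(s-h)$. For $i\geq0$, let $s^{i+1}$ be a point of $S\setminus\{s^i\}$ in $D(s^i+h)$ with least abscissa. For $i\leq0$, let $s^{i-1}$ be a point of $S\setminus\{s^i\}$ in $D(s^i-h)$ with greatest abscissa. As in~\eqref{e.step}, $\frac12<s^{i+1}_x-s^i_x\leq2\epsilon$ for all $i\in\Z$.

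Let $M=\bigcup_iD(s^i)$. The segment from $s^{i+1}-h$ to $s^i+h$ lies in $D(s^i)\cap D(s^{i+1})$, and it meets every vertical line that meets both disks. A vertical line meets between one and four of the disks, and these are consecutive. So it meets $M$ in an interval of length at most $8$. In particular, $M\up\cap M\dn=M$.

We claim that every $s\in S$ satisfies $D(s)\subset M\dn$ or $D(s)\subset M\up$. By symmetry, we may assume that $s^i_x\leq s_x<s^{i+1}_x$ for some $i\geq0$, and that $s\neq s^i$. The choice of $s^{i+1}$ gives $s^i+h\notin D(s)$. The claim now follows from Lemma~\ref{l.three} with $c=s^i+h$.

Let $P_0=\{s\in S\mid D(s)\subset M\dn\}$. It contains every $s^i$. A point of $M\dn\setminus M$ is not in $M\up$, so any disk $D(s)$ that covers it has $s\in P_0$. Hence $V(P_0)=M\dn$, and $P_0$ is a floor satisfying (i). The inclusion $\{s^0\}\cup(S\setminus P_0)\subset M\up$ gives (ii). Over a unit interval, $g_0$ is the upper envelope of at most six semicircles, which gives (iii).
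\end{proof}

Next we locate the feet of the columns. Let $P$ be a floor with profile $g$, and let $j\in\Z$. Let $A_j$ be the highest point of the line $x=j$ that is at distance $1$ from some $p\in P$ with $|p_x-j|<1$. Any such $p$ is called a \emph{support} of $A_j$. The ray $\{A_j\}\up$ is at distance at least $1$ from $P$. By~\eqref{e.slope}, the height of $A_j$ lies between $g(j)$ and $g(j)+6$. The \emph{$j$th pocket} of $P$ is the compact set
\[
Z_j=\{z\mid j\leq z_x\leq j+1,\ z_y\geq g(z_x)\}\setminus\bigl(B(A_j)\up\cup B(A_{j+1})\up\bigr).
\]

\begin{lemma}\label{l.room}
Let $z_y\geq g(z_x)$. Then $P$ is disjoint from $B(z)\up$, and from $D(z+\epsilon e(\theta),1)\up$ whenever $|\theta|<\theta_0$. Consequently, $z\in B(A_j)\up$ if $|z_x-j|<\epsilon\sin\theta_0$.
\end{lemma}

\begin{proof}
Take $z$ as the origin. It is not interior to $V$, and by Lemma~\ref{l.floor} neither are $w_\pm$. So $P$ misses $B(0)\up$ and $B(w_\pm)\up$.

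Let $t=\epsilon e(\theta)$ with $|\theta|<\theta_0$. Since $|\theta|+2\beta<90\dg$, the closed lower semicircle of $D(0)$ misses $D(t,1)$. Being lower than $t$, it also misses $D(t,1)\up$. Hence $D(t,1)\up\cap\{|x|<\epsilon\}\subset B(0)\up$. The point $h$ is on the lower semicircle of $D(w_+)$ and is not in $D(t,1)\up$, and $t_x+1<\sin\beta+\epsilon$ by~\eqref{e.constants}. So Lemma~\ref{l.compare} gives $D(t,1)\up\cap\{x\geq\epsilon\}\subset B(w_+)\up$. The part with $x\leq-\epsilon$ is symmetric. Thus $P$ misses $D(t,1)\up$.

For the last assertion, choose $\theta$ so that $t$ is on the vertical line through $A_j$. Since $D(A_j,1)$ meets $P$, the point $A_j$ is strictly below $t$.
\end{proof}

\begin{lemma}\label{l.pocket}
Let $z\in Z_j$.
\begin{enumerate}[(i)]
\item The lines $x=j$ and $x=j+1$ meet the upper semicircle of $D(z)$ at points $T^-=z+\epsilon e(-\vartheta_-)$ and $T^+=z+\epsilon e(\vartheta_+)$, where
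\[
\theta_0\leq\vartheta_\pm<54\dg,\qquad \vartheta_-+\vartheta_+<74\dg.
\]
Moreover, $A_j\in\{T^-\}\up$ and $A_{j+1}\in\{T^+\}\up$.
\item If $\theta_0\leq\theta\leq54\dg$ and $q\in P\cap D(z+\epsilon e(\pm\theta),1)\up$, then
\[
\pm(q_x-z_x)\geq\epsilon\sin(\theta+2\beta)>\epsilon\sin\theta.
\]
\item The supports of $A_j$ lie in $\{j-1<x<j\}$, and those of $A_{j+1}$ lie in $\{j+1<x<j+2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.room}, both lines are at distance at least $\epsilon\sin\theta_0$ from $z$, and hence at distance less than $0.7$. So $T^\pm$ exist, $\vartheta_\pm\geq\theta_0>20\dg$, and
\[
\sin\vartheta_-+\sin\vartheta_+=1/\epsilon\leq8/7<\sin20\dg+\sin54\dg.
\]
This gives $\vartheta_\pm<54\dg$ and, by concavity of the sine, $\vartheta_-+\vartheta_+<74\dg$. The rest of (i) follows from the definition of $Z_j$.

For (ii), take $z$ as the origin, choose the sign $+$, and let $t=\epsilon e(\theta)$. We have $q_x\geq t_x-1>-\epsilon$, and we may assume that $q_x<\epsilon$. Write $q_x=\epsilon\sin\varphi$ with $90\dg<\varphi<270\dg$. Since $q\notin B(0)\up$, the point $\epsilon e(\varphi)$ is at or above $q$. It therefore lies in $D(t,1)\up$, and so in $D(t,1)$, being lower than $t$. This forces $\varphi\leq\theta+2\beta$, which gives the first inequality. The second holds because $\theta+\beta<90\dg$.

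Part (iii) follows from (i) and from (ii) with $\theta=\vartheta_\pm$.
\end{proof}

The next proposition is the heart of the proof. It adds a point near a pocket so that the result is still a floor. The inequality~\eqref{e.gain} will imply that the profile loses a definite amount of variation.

\begin{proposition}\label{p.fill}
If $Z_j\neq\emptyset$, then there is a point $u\notin V$ with $j<u_x<j+1$ such that $P\cup\{u\}$ is a floor and the lower semicircle of $D(u)$ lies in $V$. Moreover, if $\tau\colon I\to\R$ is the function whose graph is the upper semicircle of $D(u)$, then
\begin{equation}\label{e.gain}
\int_I|\min(g,\tau)'|\geq1.01\int_I|\tau'|.
\end{equation}
\end{proposition}

\begin{proof}
Take a lowest point of $Z_j$ as the origin, and use the notation of Lemma~\ref{l.pocket}. Let $\theta_\pm$ be the least $\theta\geq0$ for which $D(\epsilon e(\pm\theta),1)\up$ meets $P$. By Lemmas~\ref{l.room} and~\ref{l.pocket}(i), $\theta_0\leq\theta_\pm\leq\vartheta_\pm$. Put
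\[
t^\pm=\epsilon e(\pm\theta_\pm),\qquad a^\pm=\epsilon e\bigl(\pm(\theta_\pm+2\beta)\bigr).
\]
Then $a^\pm_y\leq0$, and $a^\pm$ lies on the lower semicircle of $D(t^\pm,1)$. The set $P$ misses $B(0)\up$ and, by minimality, $B(t^\pm,1)\up$. Let
\[
\sigma=\frac{\theta_+-\theta_-}2,\qquad \psi=\frac{\theta_++\theta_-}2,\qquad \chi=\psi-\theta_0,\qquad \gamma=\arccos(\epsilon\cos\chi).
\]
By Lemma~\ref{l.pocket}(i), and since $\frac78\cos17\dg>\cos34\dg$,
\[
\psi<37\dg,\qquad |\sigma|\leq\chi<17\dg,\qquad 0<\gamma<34\dg.
\]
We define
\[
u=re(\sigma),\qquad\text{where}\quad r=\sin\gamma-\epsilon\sin\chi.
\]
Since $a^\pm=\epsilon e(\sigma\pm(90\dg+\chi))$, we have
\begin{equation}\label{e.apex}
a^\pm=u+e\bigl(\sigma\pm(90\dg+\gamma)\bigr).
\end{equation}
From $\sin^2\gamma=1-\epsilon^2+\epsilon^2\sin^2\chi$ we get $0<r\leq\sqrt{1-\epsilon^2}<0.555\epsilon$. As $-\theta_-<\sigma<\theta_+$, it follows that $t^-_x<u_x<t^+_x$, so $u$ lies in the required strip. The construction is symmetric under the exchange of left and right, and in the first three steps below we only treat the right side.

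\emph{Step 1: $u$ is at distance at least $1$ from $P$.} Both $a^-$ and $a^+$ are on the lower semicircle of $D(u,1)$. The arc between them lies in $D(0)$, because it is the shorter arc of a unit circle joining two points of a disk of smaller radius. So the part of $B(u,1)$ with $a^-_x<x<a^+_x$ lies in $B(0)\up$. By Lemma~\ref{l.compare}, the part with $x\geq a^+_x$ lies in $B(t^+,1)\up$. Hence $B(u,1)$ misses $P$.

\emph{Step 2: four points of $\partial D(u)$ lie in $V$.} Let
\[
\omega=\max(\gamma+\beta,58\dg)<69\dg,\qquad n^\pm=u+\epsilon e(\sigma\pm\omega).
\]
We show that $n^\pm$ and $u\pm h$ lie in $V$. By~\eqref{e.apex}, the point $u+\epsilon e(\varphi)$ is within $\epsilon$ of $a^+$ when
\[
\sigma+\gamma+\beta\leq\varphi\leq\sigma+\gamma+180\dg-\beta.
\]
This range contains $\sigma+\omega$ and $90\dg$, so $a^+\in D(n^+)\cap D(u+h)$. Furthermore,
\begin{align*}
\frac{n^+_x-t^+_x}\epsilon
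&\geq\frac r\epsilon\sin\sigma+\sin(\sigma+58\dg)-\sin(\sigma+37\dg)\\
&=(\sin58\dg-\sin37\dg)\cos\sigma+\Bigl(\frac r\epsilon+\cos58\dg-\cos37\dg\Bigr)\sin\sigma\\
&\geq0.246\cos17\dg-0.29\sin17\dg>\frac17\geq\frac{1-\epsilon}\epsilon.
\end{align*}
Thus $t^+_x+1\leq n^+_x+\epsilon\leq(u+h)_x+\epsilon$, and Lemma~\ref{l.compare} gives
\begin{equation}\label{e.E}
E:=D(t^+,1)\up\cap\{x\geq a^+_x\}\subset D(n^+)\up\cap D(u+h)\up.
\end{equation}
By the definition of $\theta_+$ and Lemma~\ref{l.pocket}(ii), there is a point $q\in P\cap E$. Hence $n^+$ and $u+h$ lie in $D(q)\dn\subset V$.

\emph{Step 3: the lower semicircle of $D(u)$ lies in $V$.} Let $m$ be a point of this semicircle with $m_x\geq0$. There are three cases.

(a) Suppose that $m_x\leq T^+_x-\epsilon/2$. The point of the lower semicircle of $D(T^+)$ with abscissa $m_x$ is $m'=T^+-\epsilon e(\varphi)$, where $30\dg\leq\varphi\leq\vartheta_+<54\dg$. It satisfies $m'_y\leq0$ and
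\[
|m'-u|\leq2\epsilon\sin12\dg+r<0.42\epsilon+0.555\epsilon<\epsilon.
\]
So $m$ is strictly below $m'$. Hence $m_y<0$ and $m\notin B(T^+)\up$. Also $m\notin B(T^-)\up$, because the lower semicircle of $D(T^-)$ passes through the origin and rises to the right of it. By Lemma~\ref{l.pocket}(i), $m\notin B(A_j)\up\cup B(A_{j+1})\up$. Now $m$ lies in the strip of $Z_j$ and is lower than every point of $Z_j$, so it must lie in $V$.

(b) Suppose that $m_x\geq q_x-\epsilon$. By~\eqref{e.E}, both $q-h$ and $u+h$ lie in the convex set $D(q)\dn\cap D(u)\up$. The segment joining them contains a point with abscissa $m_x$, and this point is at or above $m$. So $m\in D(q)\dn\subset V$.

(c) Suppose that $T^+_x-\epsilon/2<m_x<q_x-\epsilon$. The point $c=m+h$ lies on the lower semicircle of $D(u+h)$, and $a^+_x\leq c_x<q_x$. By~\eqref{e.E}, the lowest point of $D(t^+,1)$ with abscissa $c_x$ is at or above $c$. It therefore lies in $D(m+w_+)\up$, since $|w_+-h|=\epsilon$. Moreover,
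\[
(m+w_+)_x+\epsilon\geq t^+_x+\frac\epsilon2+\frac1{2\epsilon}\geq t^+_x+1.
\]
Lemma~\ref{l.compare} gives $q\in D(m+w_+)\up$. So $m+w_+\in V$, and $m\in V$ by Lemma~\ref{l.floor}.

Steps 1 and 3 show that $P\cup\{u\}$ is a floor.

\emph{Step 4: the variation.} We have $\int_I|\tau'|=2\epsilon$. By Step 2, the graph of $\min(g,\tau)$ passes successively through $u-h$, $n^-$, the point $(0,g(0))$, $n^+$ and $u+h$. Since $g(0)\leq0$, its variation is at least
\[
2(n^-_y+n^+_y-u_y)=2(r+2\epsilon\cos\omega)\cos\sigma.
\]
If $\omega=58\dg$, then $r+2\epsilon\cos\omega>1.059\epsilon$. If $\omega=\gamma+\beta$, then $2\epsilon\cos\omega=\cot\beta\cos\gamma-\sin\gamma$, and so
\[
r+2\epsilon\cos\omega=\epsilon\,\frac{\cos(\chi+\beta)}{\sin\beta}\geq\frac74\epsilon\cos52\dg>1.059\epsilon.
\]
As $1.059\cos17\dg>1.01$, this proves~\eqref{e.gain}.
\end{proof}

We now fill all the pockets, starting from a floor $P_0$ given by Lemma~\ref{l.initial}. Fix a sequence $(j_l)$ in which every integer appears infinitely often. At stage $l$, if the $j_l$th pocket of the current floor is non-empty, add a point by Proposition~\ref{p.fill}. Let $P_\infty$ be the union of the floors so obtained.

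\begin{lemma}\label{l.stop}
At most $C$ points are added in each strip $k<x<k+1$. The set $P_\infty$ is a floor whose pockets are all empty, and its profile satisfies $g_0\leq g_\infty\leq g_0+C$.
\end{lemma}

\begin{proof}
Fix $k\in\Z$, and let
\[
\rho(x)=\exp(-|x-k|/1000),\qquad \Phi(g)=\int_\R\rho\,|g'|.
\]
By Lemma~\ref{l.initial}(iii), $\Phi(g_0)$ is bounded by an absolute constant. Adding a point replaces $g$ by $\max(g,\tau)$ on an interval $I$ of length less than $2$, where
\[
|\max(g,\tau)'|+|\min(g,\tau)'|=|g'|+|\tau'|
\]
almost everywhere. By~\eqref{e.gain}, $\Phi$ decreases by
\[
\int_I\rho\,\bigl(|\min(g,\tau)'|-|\tau'|\bigr)\geq2\epsilon\bigl(1.01-\exp(0.002)\bigr)\min_I\rho.
\]
This is always positive, and it exceeds $1/100$ if the point is added in the $k$th strip. Since $\Phi\geq0$, the first assertion follows.

An addition raises the profile only over $I$, and by at most $2\epsilon$, since the lower semicircle of the new disk was already covered. So $P_\infty$ is a floor with the stated bound. The $j$th pocket is affected only by additions in nearby strips, so it is eventually equal to the $j$th pocket of $P_\infty$. It is then empty, because $j$ recurs infinitely often in $(j_l)$.
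\end{proof}

Erecting columns on $P_\infty$ turns $S$ into $\Lambda$ in a cone. It is important that this creates no defects far from the existing ones. Let $K=\{y\geq|x|\cot\beta\}$, the upward cone of half-angle $\beta$.

\begin{proposition}\label{p.cone}
For every $S\in\delone$ and $o\in\R^2$, there is some $S'\in\delone$ such that
\begin{enumerate}[(i)]
\item $S'$ coincides with $S$ in $o-(0,C)-K$,
\item $S'$ coincides with $\Lambda$ in $o+(0,C)+K$, and
\item $S'\mathbin\triangle\Lambda\subset(S\mathbin\triangle\Lambda)+D(0,C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $s^0\in S\cap D(o)$, construct $P_0$ and $P_\infty$, and let the points $A_j$ be those of $P_\infty$. On the line $x=j$, choose an ascending sequence $L_j$ as follows. It starts at $A_j$, its first twelve gaps equal $1$, its next eight gaps lie in $[1,2/\sqrt3]$ and lead to a point of $\Lambda$, and from there on it follows $\Lambda$. This is possible because $8(2/\sqrt3-1)>2/\sqrt3$. The set
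\[
S''=P_\infty\cup\bigcup_{j\in\Z}L_j
\]
is $1$-separated.

Let us check that $S''\in\delone$. Take $z\notin V(P_\infty)$, with $j\leq z_x\leq j+1$. If $z$ is higher than both $A_j$ and $A_{j+1}$, then the nearer column has a point within distance
\begin{equation}\label{e.column}
\sqrt{1/4+1/3}<7/8
\end{equation}
of $z$. Suppose that it is not. There is some $i\in\{j,j+1\}$ with $z\in B(A_i)\up$ and $|z_x-i|\leq0.7$. Indeed, this follows from Lemma~\ref{l.room} if $z$ is within $0.3$ of one of the two lines, and from $Z_j=\emptyset$ otherwise. If $z$ is not higher than $A_i$, then $z\in B(A_i)$. If it is higher, then it is higher by less than $11$, by~\eqref{e.slope} and the bounds on the heights of $A_j$ and $A_{j+1}$. So it is within $\sqrt{0.7^2+0.5^2}<7/8$ of a point of $L_i$.

By Lemmas~\ref{l.initial}(ii) and~\ref{l.stop}, there is a band
\[
Q=\{|y-g_0(x)|\leq C_1\}
\]
such that $S''$ coincides with $S$ below $Q$ and with $\Lambda$ above $Q$. We may assume that $Q$ contains all the supports that occur at any stage of the filling, including those for $P_\infty$. By~\eqref{e.slope}, and since $|g_0(s^0_x)-s^0_y|\leq8$, the set $S''$ satisfies (i) and (ii).

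To obtain (iii), we modify some columns. Call $j$ \emph{clean} if $S$ coincides with $\Lambda$ in $Q_j=Q\cap\{|x-j|\leq2\}$. If $j$ is clean, then no point was added in the four strips between $j-2$ and $j+2$. Indeed, by Lemma~\ref{l.pocket}(iii), the first such addition would require a support in the interior of each of the two neighbouring strips. One of these supports would be a point of $P_0\cap Q_j\subset\Lambda$ with non-integer abscissa, which is impossible. It follows that, for $|i-j|\leq1$, the support $p^i$ of $A_i$ belongs to $P_0\cap\Lambda$, and so $p^i=A_i-(0,1)$.

For every clean $j$, replace $L_j$ by the set of points of $\Lambda$ directly above $p^j$, and call the result $S'$. The new points lie above $A_j$, so $S'$ is $1$-separated. The covering argument above is affected only for points $z\notin V(P_\infty)$ with $|z_x-j|\leq1$ for some clean $j$. For such a point, let $i$ be an integer nearest to $z_x$. Then $z$ is higher than $p^i$, because $D(p^i)\dn\subset V(P_\infty)$. From $p^i$ upwards, the gaps of $S'$ on the line $x=i$ are at most $2/\sqrt3$, so $z$ is covered by~\eqref{e.column}. Thus $S'\in\delone$. It coincides with $S''$ outside $Q$, so (i) and (ii) still hold.

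If $j$ is clean, then the points of $\Lambda\cap Q$ directly below $p^j$ belong to $S$, and hence to $P_0$ by Lemma~\ref{l.initial}(i). So $S'$ coincides with $\Lambda$ in $Q\cap\{|x-j|\leq\frac12\}$. Therefore a point of $S'\mathbin\triangle\Lambda$ either lies below $Q$ and belongs to $S\mathbin\triangle\Lambda$, or lies in a set $Q_j$ that meets $S\mathbin\triangle\Lambda$. The sets $Q_j$ have uniformly bounded diameter, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.completion}]
The lattice $\Lambda$ is invariant under rotation by $60\dg$. So Proposition~\ref{p.cone} holds for each of the six cones $K_1,\ldots,K_6$ obtained by rotating $K$ through multiples of $60\dg$. Apply it for these cones in succession. Each time, take $o$ so far along the axis of the cone that, by (i), nothing changes in $D(0,R)$.

After the $k$th application, the set coincides with $\Lambda$ in a translate of $K_k$. By (iii), this remains true after each later application, with a smaller translate. Since $\beta>30\dg$, any translates of $K_1,\ldots,K_6$ cover the complement of a bounded set.
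\end{proof}

\section{A range of parameters where chaos is not generic}

The obstruction behind Theorem~\ref{t.failure} is a vertex of degree five. It is supplied by the five-fold twin of crystallography, a pattern of concentric pentagons; compare Bagley's sphere packing \cite{Bagley}. We again take $\delta=1$. Let $u_k=(\cos\frac{2\pi k}5,\sin\frac{2\pi k}5)$ and
\[
S_*=\{au_k+bu_{k+1}\mid k,a,b\in\Z,\ a,b\geq0\}.
\]

\begin{lemma}\label{l.twin}
If $\epsilon\geq(\sqrt5-1)/2$, then $S_*\in\delone$.
\end{lemma}

\begin{proof}
The set $S_*$ is the vertex set of a face-to-face tiling by triangles congruent to the one with vertices $0,u_0,u_1$. This triangle has angles $72\dg,54\dg,54\dg$ and circumradius $1/(2\sin54\dg)=(\sqrt5-1)/2$, which gives the covering condition. Its altitudes exceed $1/2$, so the open disk of radius $1/2$ about a vertex lies in the union of the tiles at that vertex. Its sides are at least $1$, so these disks are pairwise disjoint.
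\end{proof}

\begin{lemma}\label{l.six}
Let $\epsilon<1/(2\sin(2\pi/7))$, and let $S\in\delone$ be periodic. Then every point of $S$ has at least six other points of $S$ within distance $2\epsilon$.
\end{lemma}

\begin{proof}
The cells of the Delaunay tessellation of $S$ are polygons with sides at least $1$, inscribed in circles of radius at most $\epsilon<1/\sqrt2$. So they are triangles. By the law of sines, each of their angles has sine at least $1/(2\epsilon)$, and hence exceeds $2\pi/7$. Therefore every vertex has degree at most six. On the quotient of the plane by the stabiliser of $S$, which is a torus, Euler's formula shows that the average degree is six. So every vertex has degree six. Finally, the edges have length at most $2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.failure}]
By Lemma~\ref{l.twin}, $S_*\in\delone$. Apart from $0$ and the five points $u_k$, all points of $S_*$ have norm greater than $1.6$, whereas $2\epsilon<1.28$. Hence $S_*$ has an open neighbourhood $U$ in which every set has a point, close to $0$, with at most five other points within distance $2\epsilon$. By Lemma~\ref{l.six}, $U$ contains no periodic set. For $S\in U$, the set $U\cap\overline{[S]}$ is non-empty and open in $\overline{[S]}$, so $S$ is not almost chaotic. By Baire's theorem, a generic property holds somewhere in $U$, so being chaotic is not generic.
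\end{proof}

\begin{remark}
This failure is not due to a lack of examples, since planar chaotic $(\epsilon,\delta)$-Delone sets exist whenever $\epsilon>\delta/\sqrt3$. Take a triangular lattice $L$ with side in $(\delta,\sqrt3\epsilon)$ and a sufficiently short vector $v\neq0$. The map
\[
\{0,1\}^L\to\deled,\qquad \xi\mapsto S_\xi=\{\lambda+\xi(\lambda)v\mid\lambda\in L\},
\]
is continuous and $L$-equivariant. If $\xi$ has a dense orbit under the shift, then $\overline{[S_\xi]}$ consists of the translates of all the sets $S_\eta$. The periodic ones are dense among these. A set with exactly one displaced point has no non-zero period, so neither has $S_\xi$. Thus $S_\xi$ is chaotic.
\end{remark}

\end{document}
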